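\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{formula}[thm]{Formula}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill{\bf q.e.d.}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Subharmonic curvature \\ and metric uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The aim of this paper is a short proof that every Riemannian metric $g$ on
a closed surface is conformal to one of constant curvature. Leibon
\cite{Le} arrived at this theorem, for negative Euler characteristic, by
averaging hyperbolic volumes over random Delaunay triangulations and
maximizing the result. We treat all closed surfaces, orientable or not.
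The main simplification is in positive Euler characteristic, traditionally
the hard case. There we write the metric down as $g/(a+b)^2$, where $a$
and $b$ each come from one Poisson equation. Its curvature is subharmonic,
and so is constant. No map to the sphere has to be constructed. In negative
Euler characteristic we use a known iteration, cut down to a single
contraction estimate.

Section \ref{sec:2} lists the standard facts behind the existence proof and
disposes of the flat case. Section \ref{sec:3} contains the formula for the
round metric. In section \ref{sec:4} we construct the hyperbolic metric,
prove uniqueness, and recover Leibon's variational characterization.
Section \ref{sec:5} raises two questions. Earlier proofs are compared with
this one in remarks \ref{oldpos} and \ref{oldneg}.

\section{Moving Curvature with Poisson's Equation}\label{sec:2}

Throughout, $M$ is a connected compact smooth surface without boundary, and
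$g$ is a smooth metric on it with Gaussian curvature $k$, area element
$dA$, and Laplacian $\Delta=\mathrm{div}\,\nabla$. Subscripts mark the
objects belonging to other metrics. A metric $h=e^{2\phi}g$ with $\phi$
smooth is {\it conformally equivalent} to $g$, and satisfies
\begin{equation}\label{change}
 k_h=e^{-2\phi}(k-\Delta\phi), \qquad \Delta_h=e^{-2\phi}\Delta .
\end{equation}
We use three further facts about surfaces. The Gauss-Bonnet formula says
$\int_M k\,dA=2\pi\chi(M)$. An orientable $M$ with $\chi(M)>0$ has
$\chi(M)=2$. Finally, a flat metric is locally Euclidean, since Jacobi's
equation makes it $dr^2+r^2d\theta^2$ in geodesic polar coordinates.

The analysis we quote is linear (see \cite{Au}, chapters 2--4).

\begin{fact}\label{solve}
Let $f$ be smooth and let $c\geq0$ be a constant. The equation
$cu-\Delta u=f$ has a smooth solution if $c>0$, or if $c=0$ and
$\int_M f\,dA=0$.
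\end{fact}

\begin{fact}\label{reg}
If $u$ is continuous, $f\in C^m(M)$ with $m\geq 0$, and $\Delta u=f$ in the
sense of distributions, then $u\in C^{m+1}(M)$.
\end{fact}

Fact \ref{solve} lets us put the curvature wherever we like. This is
classical, and we borrow its name from \cite{Le}.

\begin{lemma}[The Teleportation Lemma]\label{tele}
If $f$ is smooth and $\int_M f\,dA=2\pi\chi(M)$, then some metric
$h=e^{2\phi}g$ has $k_h=e^{-2\phi}f$.
\end{lemma}

\pf By Gauss-Bonnet $k-f$ has integral zero. Solve $\Delta\phi=k-f$ and
apply (\ref{change}). \qed

When $\chi(M)=0$, the choice $f=0$ gives a flat metric. When $\chi(M)<0$, a
constant $f$ gives a metric of negative curvature. For any $M$, a multiple
of a bump function gives a metric that is flat near any prescribed finite
set.

\section{A Two Point Formula for the Round Metric}\label{sec:3}

The goal here is to produce a metric of constant curvature when
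$\chi(M)>0$. We begin by attaching a function to a point.

\begin{lemma}[The Potential Lemma]\label{pot}
Suppose $\chi(M)=2$ and $g$ is flat near $p$. Then there is a smooth
function $a\geq0$ on $M$, vanishing only at $p$, such that
\[ \Delta\log a=-k \quad\mbox{on } M\setminus\{p\}. \]
\end{lemma}

\pf Take Euclidean coordinates centered at $p$, and a smooth function $w$
on $M$ that equals $r^2=x^2+y^2$ near $p$ and is positive away from $p$.
The function $\Delta\log w$ vanishes on a punctured neighborhood of $p$, so
it extends smoothly by zero. The divergence theorem, applied outside a
small disk of radius $r$ about $p$, gives
\[ \int_M\Delta\log w\,dA=-\frac{2}{r}\cdot2\pi r=-4\pi=-\int_M k\,dA. \]
Hence $k+\Delta\log w=\Delta u$ for some $u$ that is smooth on all of $M$.
Put $a=e^{-u}w$. \qed

Two such functions determine the metric.

\begin{formula}[The Two Point Formula]\label{two}
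Let $a$ and $b$ satisfy the conclusion of lemma \ref{pot} at distinct
points $p$ and $q$. Then
\[ h=\frac{g}{(a+b)^2} \]
is a smooth metric of constant curvature on $M$.
\end{formula}

\pf Since $a+b$ is smooth and positive, $h$ is a smooth metric and $k_h$ is
a smooth function on all of $M$. On $M\setminus\{p,q\}$ set
\[ g_0=\frac{g}{4ab}, \qquad t=\frac12\log\frac ab ,
   \qquad\mbox{so that}\qquad h=\frac{g_0}{\cosh^2t}. \]
There $\Delta\log a=\Delta\log b=-k$, so by (\ref{change}) the metric $g_0$
is flat and $\Delta_0t=0$. Applying (\ref{change}) with $g_0$ as
background, and working in local Euclidean coordinates for $g_0$, we get
\[ k_h=\cosh^2t\;\Delta_0\log\cosh t
      =t_x^2+t_y^2+\sinh t\cosh t\;\Delta_0t=t_x^2+t_y^2 . \]
The functions $t_x$ and $t_y$ are harmonic, so their squares are
subharmonic. Thus $k_h\geq0$ and $\Delta k_h\geq0$ away from $p$ and $q$,
and by continuity everywhere. Therefore
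\[ \int_M|\nabla k_h|^2dA=-\int_M k_h\,\Delta k_h\,dA\leq0, \]
and $k_h$ is constant. \qed

\begin{thm}[The Round Metric Theorem]\label{pos}
If $\chi(M)>0$, then $g$ is conformally equivalent to a metric of constant
curvature.
\end{thm}

\pf If $M$ is orientable then $\chi(M)=2$. Make $g$ flat near two points by
lemma \ref{tele}, and apply lemma \ref{pot} and formula \ref{two}.

If $M$ is not orientable, make $g$ flat near one point and lift it to the
orientation double cover. The cover is connected and has positive Euler
characteristic, which is therefore $2$. Let $\sigma$ be the deck involution
and let $p$, $\sigma(p)$ be the preimages of the point. Take $a$ from lemma
\ref{pot} at $p$, and take $b=a\circ\sigma$. The metric of formula
\ref{two} is then invariant under $\sigma$, so it descends to $M$. \qed

\begin{remark}
The model is the unit sphere with $p$ and $q$ antipodal. If $d$ is the
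distance from $p$, then $a=\sin^2(d/2)$ and $b=\cos^2(d/2)$, the metric
$g_0$ is Mercator's cylinder, and $t$ is the height on it. In complex
terms, $a$ and $b$ are the squared norms of two holomorphic sections of a
square root of the tangent bundle, and $h$ is the classical Fubini-Study
expression. The proof needs none of this.
\end{remark}

\begin{remark}\label{oldpos}
The closest earlier work is that of Troyanov \cite{Tr} and Moroianu
\cite{Mo}, and the cutoff construction in lemma \ref{pot} is the one in
\cite{Mo}. Harmonic functions with two logarithmic poles are a standard
tool in uniformization (see \cite{Ma}), and the subharmonicity of
$t_x^2+t_y^2$ is the simplest case of Bochner's method \cite{Bo}. What we
have not found elsewhere is the use of subharmonicity to verify formula
\ref{two} directly, and so to prove existence.

The shortest earlier proofs we know also begin with a linear equation, but
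must then identify the surface with a model. In \cite{Mo}, following the
same route as \cite{Tr}, one builds a flat metric on the punctured sphere
and checks that it is complete. One then uses simple connectivity to show
that the exponential map is a global isometry from the plane, introduces a
holomorphic atlas, and removes the singularity at the puncture. The
projective plane takes a second argument, through the classification of
complete flat M\"obius bands. The other short route (see \cite{Do} and
\cite[\S8]{MT}) introduces the complex structure, uses the vanishing of the
first cohomology to get a meromorphic function with one simple pole, and
shows by degree theory that it is an isomorphism onto the sphere. The
projective plane again needs more work. The proofs by determinants
\cite{OPS} and by Ricci flow \cite{Ha,Ch,CLT} require substantial nonlinear
analysis.

Formula \ref{two} removes the identification step. Because $h$ is smooth
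from the outset there is no singularity to remove, and the topology of the
sphere enters only through the number $\int_M k\,dA=4\pi$.
\end{remark}

\section{Metric Uniformization}\label{sec:4}

We can now state the full result, which is theorem 4.1 of \cite{Le}.

\begin{thm}[The Metric Uniformization Theorem]\label{main}
Every metric $g$ on $M$ is conformally equivalent to a metric of constant
curvature. If $M$ is not a sphere, this metric is unique up to scaling. If
$M$ is a sphere, it is unique up to scaling and pulling back by conformal
diffeomorphisms of $(M,g)$.
\end{thm}

The exception for the sphere is not mentioned in \cite{Le}, where the
argument concerns $\chi(M)<0$. It is necessary: the pullback of the round
metric by $z\mapsto2z$ is not a constant multiple of the round metric.

One case of existence is still missing.

\begin{lemma}[The Contraction Lemma]\label{neg}
If $\chi(M)<0$, then $g$ is conformally equivalent to a metric of curvature
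$-1$.
\end{lemma}

\pf By lemma \ref{tele} and a scaling, we may assume
$\varepsilon\leq-k\leq1$ for some $\varepsilon>0$. By (\ref{change}) we
must solve $\Delta\phi=k+e^{2\phi}$, that is,
\begin{equation}\label{fix}
 2\phi-\Delta\phi=N(\phi)-k, \qquad\mbox{where } N(s)=2s-e^{2s}.
\end{equation}
If $u$ is smooth and $2u-\Delta u=f$, then evaluating at the extreme points
of $u$ gives
\begin{equation}\label{mp}
 \min f\leq2u\leq\max f .
\end{equation}
Let $X$ be the set of smooth $\phi$ with $\log\varepsilon\leq2\phi\leq0$.
For $\phi\in X$ let $T\phi$ be the smooth solution $u$ of
$2u-\Delta u=N(\phi)-k$. It exists by fact \ref{solve} and is unique by
(\ref{mp}).

On the interval $\log\varepsilon\leq2s\leq0$ we have
$0\leq N'\leq2(1-\varepsilon)$, and $N$ runs from
$\log\varepsilon-\varepsilon$ to $-1$. So $N(\phi)-k$ takes values in
$[\log\varepsilon,0]$, and (\ref{mp}) gives $T\phi\in X$. Applied to a
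difference, (\ref{mp}) gives
\[ \|T\phi-T\psi\|_\infty\leq\tfrac12\|N(\phi)-N(\psi)\|_\infty
   \leq(1-\varepsilon)\|\phi-\psi\|_\infty . \]
Hence the iterates $T^n0$ converge uniformly to a continuous $\phi$, which
satisfies (\ref{fix}) in the sense of distributions. If $\phi\in C^m$ then
$\Delta\phi=k+e^{2\phi}\in C^m$, so $\phi\in C^{m+1}$ by fact \ref{reg}.
Thus $\phi$ is smooth. \qed

\noindent{\bf Proof of Theorem \ref{main}:}
Existence is given by lemma \ref{tele}, theorem \ref{pos} and lemma
\ref{neg}, according as $\chi(M)$ is zero, positive or negative.

The uniqueness arguments are the usual ones. Suppose $g$ and
$h=e^{2\phi}g$ both have constant curvature. By Gauss-Bonnet we may scale
them to have the same curvature $\kappa\in\{-1,0,1\}$, and then
$\Delta\phi=\kappa(1-e^{2\phi})$. If $\kappa\leq0$, then
\[ \int_M|\nabla\phi|^2dA=\kappa\int_M\phi\,(e^{2\phi}-1)\,dA\leq0, \]
so $\phi$ is constant.

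Let $\kappa=1$. By the Killing-Hopf theorem \cite[chapter 8]{dC}, a closed
connected surface of curvature $1$ is isometric to the unit sphere $S^2$ or
to $S^2/\{\pm1\}$. So $h=F^*g$ for a diffeomorphism $F$ of $M$, and $F$ is
conformal because $h=e^{2\phi}g$. This is the claim for the sphere. If
$(M,g)=S^2/\{\pm1\}$, lift $F$ to a conformal diffeomorphism of $S^2$
commuting with the antipodal map. After composing with an orthogonal map,
the lift preserves orientation and fixes one pole, hence both. In a
stereographic coordinate it is then a holomorphic automorphism of
$\mathbb C$ fixing $0$, so it is $z\mapsto cz$. Commuting with the
antipodal map $z\mapsto-1/\bar z$ forces $|c|=1$. Thus $F$ is an isometry
of $g$, and $h=g$. \qed

The proof in \cite{Le} also shows that the hyperbolic metric maximizes the
function obtained there from random triangulations. For negatively curved
$g$ and $h=e^{2\phi}g$, that function is
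\[ I^g(h)=-\int_M\left(|\nabla\phi|^2+\rho\log\rho+k\log|k|\right)dA,
   \qquad \rho=\Delta\phi-k>0 . \]
We take this expression as the definition, and do not reprove its
probabilistic derivation. The maximizing property now follows quickly.

\begin{cor}
Among the negatively curved metrics conformally equivalent to $g$, the
maximizers of $I^g$ are exactly those of constant curvature.
\end{cor}

\pf Let $h_*=e^{2\phi_*}g$ have curvature $-1$, so that
$\rho_*=e^{2\phi_*}$. Put $\psi=\phi-\phi_*$, so that
$\rho-\rho_*=\Delta\psi$. Then
\[ I^g(h_*)-I^g(h)=\int_M\left(|\nabla\psi|^2+\rho\log\frac{\rho}{\rho_*}
   +2\nabla\phi_*\cdot\nabla\psi+2\phi_*\Delta\psi\right)dA . \]
The last two terms cancel on integration by parts. The second is at least
$\rho-\rho_*$, whose integral is zero. So the difference is nonnegative,
and it vanishes exactly when $\psi$ is constant. \qed

\begin{remark}\label{oldneg}
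The negative case was treated variationally by Berger \cite{Be}, and by
upper and lower solutions by Kazdan and Warner \cite{KW}. The map $T$ is
the iteration of the latter method, with constant barriers. Our only change
is to read it as a contraction, which replaces the monotonicity and
compactness arguments and gives a geometric rate. This is a modest saving
by a standard device, and we claim no new idea for it. Compared with
\cite{Le}, it avoids both the asymptotic expansion of prism volumes and the
existence and regularity theory in an Orlicz-Sobolev space.
\end{remark}

\section{Questions}\label{sec:5}

\begin{question}
Leibon asks whether his method extends to the sphere, where his objective
functions are no longer concave. Section \ref{sec:3} avoids optimization
altogether. Does formula \ref{two} have a counterpart for disk patterns,
from which it can be recovered by averaging over random Delaunay
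triangulations?
\end{question}

\begin{question}
Formula \ref{two} and lemma \ref{neg} rest on different mechanisms. Is
there one argument, no longer than the two together, that does not depend
on the sign of $\chi(M)$?
\end{question}

\end{document}
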